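\documentclass[11pt,hidelinks]{article}

\usepackage{amssymb, amsmath, amsthm, enumitem, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition} \newtheorem*{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\poly}{poly}
\newcommand{\mcX}{\mathcal X} \newcommand{\mcY}{\mathcal Y} \newcommand{\mcZ}{\mathcal Z}
\newcommand{\mcU}{\mathcal U} \newcommand{\mcR}{\mathcal R} \newcommand{\mctR}{{\widetilde{\mathcal R}}}

\title{Unbalanced $1$-expanders of degree $|x|^{1+o(1)}\log K$\\ and a trade-off for lists with short programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

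\begin{document}
\maketitle

\begin{abstract}
Let $x$ be an $n$-bit string with Kolmogorov complexity $\C(x)$. For every $1\le c\le n$ we compute in polynomial time a list of $(n/c)^3n^{o(1)}$ programs, one of which prints $x$ and has length at most $\C(x)+c+O(1)$. For length $\C(x)+O(\C(x)^{2/3})$ we obtain lists of size $n^{1+o(1)}$, and this exponent is optimal.

Both results come from an explicit bipartite graph on all binary strings in which every left set $S$ of size at most $K$ has at least $|S|$ neighbors. For right size $(1+o(1))K$, Bauwens and Zimand achieved degree $\widetilde O(n^2)$ on strings of length $n$. We achieve $n^{1+o(1)}\log K$. For right size $(2^c+o(1))K$ with $1\le c\le \log K\le n$, the degree drops by a further factor $c^2$. At right size $K^{1+\alpha}$ it meets the lower bound up to a factor~$n^{o(1)}$.
\end{abstract}

\section{Introduction}

We give a construction of unbalanced bipartite expanders and apply it to the list approximation of short programs.

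\begin{definition}
A bipartite graph has \emph{$e$-expansion up to $K$} if each set $S$ of at most $K$ left nodes is adjacent to at least $e|S|$ right nodes.
\end{definition}

By Hall's theorem, $1$-expansion up to $K$ says that any $K$ left nodes can be matched. The aim is to have both a small right side and a small left degree. With $N$ left nodes and $M\ge 2K$ right nodes, the degree must be $\Omega(\log\frac NK/\log\frac MK)$, see~\cite[lemma 4.1]{bmvz}. Our starting point is the main theorem of Bauwens and Zimand, which improves on~\cite{teu,zim}.

\begin{theorem}[{\cite[theorem 1.1]{bz}}]\label{th:bz}
For every $K$, some explicit graph with left set $\bits^*$ and $(1+o(1))K$ right nodes has $1$-expansion up to $K$ and gives each string $x$ degree $\widetilde O(|x|^2)$.
\end{theorem}

We replace one factor $|x|$ by $\log K$, and we show that both factors shrink when the right side is allowed to grow.\footnote{Logarithms are binary. Every factor $n^{o(1)}$ in our results is at most $2^{O(\log^{0.9}(n+2))}$, with a constant that does not depend on $K$ or $c$. The $o(1)$ in the right size is the one of theorem~\ref{th:bz}. Explicit means that one algorithm lists the neighbors of $x$ in time $\poly(|x|,\log K,c)$.}

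\newcommand{\mainstatement}{For all integers $K\ge1$ and $c\ge 0$ there is an explicit graph with left set $\bits^*$, right size at most $(2^c+o(1))K$ and $1$-expansion up to $K$, in which the degree of $x$ is at most
\[
  |x|^{o(1)}\Big(1+\frac{|x|}{c+1}\Big)\Big(1+\frac{\log K}{c+1}\Big).
\]}

\begin{theorem}\label{th:main}
\mainstatement
\end{theorem}

The table compares three cases of the theorem with earlier graphs.

\begin{center}
Graphs with $1$-expansion up to $K=2^k$ on strings of length $n\ge k\ge1$.

All rows but the first are explicit, and $0<\alpha\le 1$ is a constant.

\smallskip
\begin{tabular}{|l|l|l|}
\hline
left degree $D$ & right size & reference\\
\hline
$n+2$ & $4K$ & \cite[remark 3.6]{bmvz}\\
$O((nk)^{1+1/\alpha})$ & $D^2K^{1+\alpha}$ & \cite[theorem 1.3]{guv} (lossless)\\
$n^{5+o(1)}$ & $O(K)$ & \cite{teu,zim}\\
$\widetilde O(n^2)$ & $(1+o(1))K$ & \cite{bz}\\
$\widetilde O(nk^3)$ & $(1+o(1))K$ & \cite[theorem 4.4]{guv} followed by \cite{bz}\\
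\hline
$n^{1+o(1)}k$ & $(1+o(1))K$ & this paper, $c=0$\\
$n^{1+o(1)}$ & $O(2^{\sqrt k}K)$ & this paper, $c=\lfloor\sqrt k\rfloor$\\
$n^{1+o(1)}/k$ & $O(K^{1+\alpha})$ & this paper, $c=\lfloor\alpha k\rfloor$\\
\hline
\end{tabular}
\end{center}

For $n\ge 2k$ the last row is optimal up to the factor $n^{o(1)}$. The degree is polynomially smaller than $n^2$ as soon as $k\le n^{1-\Omega(1)}$ or $c\ge n^{\Omega(1)}$. We do not reach the ideal statement, which is degree $\widetilde O(n)$ and right size $O(K)$ for all $K$. In particular, for $c=O(1)$ and $k=\Theta(n)$ we gain nothing over theorem~\ref{th:bz}.

The proof is independent of section~\ref{sec:lists} and has two steps.

The first step compresses $n$-bit strings to $kn^{o(1)}$ bits, almost injectively on any set of size $2^k$, using only $(n/k)n^{o(1)}$ seeds. The lossless condensers of~\cite{tuz,guv,kt} use at least $n$ seeds. (For lossy condensing of affine sources, $O(n/k)$ seeds are known to suffice, see~\cite{cdg}.) We encode $x$ by a short Reed--Solomon code. If few strings of the set share a given symbol with $x$, then that symbol nearly identifies $x$. If many do, then $x$ contains randomness that can seed a hash of the symbol. This leads to a recursion in which all subproblems share one seed. Its algebraic ingredients come from~\cite{gr} and~\cite{guv}.

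The second step reduces the right size. For small $c$ it is theorem~\ref{th:bz}. For large $c$ we cut the string and use the randomness left after the cut to hash the prefix. This idea is due to Nisan and Ta-Shma~\cite{nt}, and our version is modeled on~\cite[lemma 3.1]{bz}. To save a factor $c^2$, we try fewer cuts and, in the spirit of~\cite{raz}, settle for a long imperfect seed, which a disperser of Zuckerman~\cite{zuc} provides.

\section{Application: lists with almost shortest programs}\label{sec:lists}

Fix a universal machine $U$ such that for every machine $V$ there is a string $v$ with $U(vp)=V(p)$ for all $p$. A string $p$ with $U(p)=x$ is a \emph{program for $x$}, and $\C(x)$ is the least length of one. In this section $n=|x|$.

\begin{definition}
A program for $x$ is \emph{$c$-short} if its length is at most $\C(x)+c$.
\end{definition}

Computable lists that contain a $c$-short program need size $\Omega(n^2/c^2)$, see~\cite{bmvz}. In polynomial time, size $\widetilde O(n^3)$ is reached in~\cite{bz} for $c=O(1)$. Theorem~\ref{th:main} gives the following.

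\begin{corollary}\label{cor:lists}
There are polynomial time algorithms for the following tasks.
\begin{enumerate}[label=(\alph*)]
\item Given $x$ and $1\le c\le n$, print $(n/c)^3n^{o(1)}$ programs, including a $(c+O(1))$-short one for~$x$. Such a program occurs among the first $n^{o(1)}\frac nc\,(1+\frac{\C(x)}c)^2$ entries.
\item Given $x$, print $n^{1+o(1)}$ programs, including an $O(1+\C(x)^{2/3})$-short one for $x$.
\end{enumerate}
\end{corollary}

For example, overhead $n^{1/3}$ allows lists of size $n^{2+o(1)}$, and overhead $n/\log n$ allows size $n^{o(1)}$. For $c=1$ the whole list is still cubic, but an $O(1)$-short program appears within the first $n^{1+o(1)}(1+\C(x))^2$ entries.

The exponent in (b) is optimal, even without a time bound. Suppose that for a large $n$ all $n$-bit strings have lists of size at most $T=\lfloor n/(4\log n)\rfloor$. Keep only the entries of length at most $3\log n$. At most $2^{0.8n}$ different sets of entries remain, so some $T+1$ strings have the same set. The first such strings found by a search have complexity at most $2\log n+O(1)$. Each of them therefore has its own program in a common set of size at most $T$, which is impossible.

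Both parts of corollary~\ref{cor:lists} follow from a version in which a bound on $\C(x)$ is given.

\begin{corollary}\label{cor:bound}
Given $x$ and integers $k,c\ge0$, one can print in time $\poly(n,k,c)$ a list of $n^{o(1)}(1+\frac n{c+1})(1+\frac k{c+1})$ strings of length at most $k+2c+O(1)$. If $\C(x)<k$, the list contains a program for $x$.
\end{corollary}

As in~\cite{bmvz,bz}, the link between expansion and programs is online matching.

\begin{theorem}[{\cite{ffp}, see~\cite[section 2]{bz}}]\label{th:ffp}
Let a finite graph have $2$-expansion up to $2K$. Then there is a strategy that receives up to $K$ distinct left nodes one at a time, and assigns to each, on arrival, a neighbor that was not assigned before.
\end{theorem}

\begin{proof}[Proof of corollary~\ref{cor:bound}]
If $n\ge(c+1)2^k$, print all strings of length less than $k$. Otherwise, take the graph of theorem~\ref{th:main} for $K=2^{k+1}$, duplicate its right nodes, and keep only the left nodes of length less than $(c+1)2^k$. This finite graph $G$ has $2$-expansion up to $2^{k+1}$. Name its right nodes by strings of length exactly $k+c+a$, for a fixed constant $a$.

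Let $V$ be the machine that on input $1^c0y$ computes $k$ from $|y|$ and finds a strategy for $G$ as in theorem~\ref{th:ffp} by exhaustive search. It then runs all programs of length less than $k$ in parallel and passes to the strategy every new output that is a left node of $G$. When $y$ is assigned to a string, $V$ prints that string.

The list consists of the strings $v1^c0y$, where $v$ is the prefix for $V$ and $y$ ranges over the neighbors of $x$. If $\C(x)<k$, one of these neighbors is eventually assigned to $x$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:lists}]
We concatenate the lists of corollary~\ref{cor:bound} for increasing $k$, and stop once $k$ exceeds the bound $n+O(1)$ on $\C(x)$.

For (a), use the parameter $c'=\lfloor c/3\rfloor$ and let $k$ run over the multiples of $c'+1$. The first $k>\C(x)$ is at most $\C(x)+c'+1$, and it gives a program of length at most $\C(x)+3c'+O(1)$. Summing the list sizes gives both bounds.

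For (b), use $(k,c)=(j^3,j^2)$ for $j=1,2,\ldots,O(n^{1/3})$. The first $j$ with $j^3>\C(x)$ gives an $O(j^2)$-short program. The total size is $n^{o(1)}\sum_j(1+n/j^2)(1+j)=n^{1+o(1)}$.
\end{proof}

\section{Two composition lemmas}

We regard a function $F:\mcX\times\mcR\to\mcY$ as the graph that joins $x$ to $F(x,r)$ for every \emph{seed} $r\in\mcR$. In probabilities and expectations, seeds are uniform and independent of the inputs. All condensers in this paper are lossless, in the following sense.

\begin{definition}
$F$ is a \emph{$(k,\eps)$-condenser} if $\mathbb E_r|F(S,r)|\ge(1-\eps)|S|$ for every $S\subseteq\mcX$ with $|S|\le2^k$.
\end{definition}

We use two standard facts.

\medskip\noindent
\textbf{Decoding.} If $F$ is a $(k,\eps)$-condenser and the random variable $X$ has at most $2^k$ values, then some function $g$, called a \emph{decoder}, satisfies $\Pr[g(F(X,r),r)\ne X]\le\eps$. Indeed, let $g(y,r)$ be a most probable $x$ with $F(x,r)=y$, and let $S_\theta=\{x:\Pr[X=x]>\theta\}$. The success probability is
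\[
 \mathbb E_r\int_0^1|F(S_\theta,r)|\,d\theta\;\ge\;(1-\eps)\int_0^1|S_\theta|\,d\theta\;=\;1-\eps .
\]
Conversely, if such a decoder exists whenever $X$ is uniform on a set of size at most $2^k$, then $F$ is a $(k,\eps)$-condenser. Decoders are only used in the analysis and need not be efficient.

\medskip\noindent
\textbf{Resizing the seed set.} Let $|\mcR|$ and $D$ be powers of $2$. We can change the number of seeds to $D$ without increasing any decoding error, if we multiply the output length by $\max(1,|\mcR|/D)$. For $D\ge|\mcR|$, ignore the extra seed bits. For $D<|\mcR|$, split $\mcR$ into $D$ equal blocks and output the values for all seeds of one block. The decoder reads a fixed position of the block, chosen by averaging.

\subsection{Condensing with a shared seed}

The next object hashes a value $U$ with the help of randomness that remains in another string $X$ after $U$ is known.

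\begin{definition}
$A:\mcU\times\mcX\times\mcR\to\mcY$ is a \emph{$(k,k',\eps)$-self-seeded hash} if the following holds. Let $U$ have at most $2^k$ values, and given any of them, let $X$ be uniform on a set of more than $2^{k'}$ elements. Then some decoder $g$ satisfies $\Pr[g(A(U,X,r),r)\ne U]\le\eps$.
\end{definition}

Resizing applies to such functions as well. The first lemma builds a condenser from one for shorter inputs and one for smaller sets. The point is that all components receive the same seed~$r$.

\begin{lemma}\label{lem:shared}
Let $1/\eps$ be a positive integer. Let $B_1,\ldots,B_D:\mcX\to\mcU$ be such that any two distinct $x,x'$ have $B_j(x)=B_j(x')$ for at most $\eps^2D/2$ indices $j$. Assume that
\begin{itemize}[label=--,nosep]
\item $F_1$, defined on $\mcU\times\mcR$, is a $(k,\eps_1)$-condenser,
\item $F_2$, defined on $\mcX\times\mcR$, is a $(k',\eps_2)$-condenser,
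\item $A$, defined on $\mcU\times\mcX\times\mcR$, is a $(k,k',\eps_3)$-self-seeded hash.
\end{itemize}
Then the function on $\mcX\times([D]\times\mcR)$ given by
\[
 (x,(i,r))\;\longmapsto\;\Big(F_1(B_i(x),r),\;\;F_2(x,r),\;\;\big(A(B_j(x),x,r)\big)_{j\in[D]}\Big)
\]
is a $(k,\;\eps_1+\eps_2+\eps_3+2\eps)$-condenser.
\end{lemma}

\begin{proof}
Let $X$ be uniform on a set $S$ with $|S|\le2^k$. We describe a decoder for $X$. Call a pair $(j,u)$ \emph{heavy} if the set $S_{j,u}=\{x\in S:B_j(x)=u\}$ has more than $2^{k'}$ elements, and \emph{light} otherwise.

Fix $j$. Conditioned on $(j,B_j(X))$ being heavy, the pair $(B_j(X),X)$ meets the assumption in the definition of a self-seeded hash. Let $g_j$ be its decoder, or any function if this event is empty. Define the guesses
\[
 u_j=g_j\big(A(B_j(X),X,r),r\big),\qquad j\in[D].
\]
Let $L$ be the set of $x\in\mcX$ such that $B_j(x)=u_j$ for at least $\eps D$ indices $j$. The guesses and $L$ can be computed from the output and $r$. They depend on $(X,r)$ but not on $i$.

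We have $|L|<2/\eps$. Otherwise, the agreement sets of $2/\eps$ elements of $L$ would together cover at least
\[
 \frac2\eps\cdot\eps D-\binom{2/\eps}2\frac{\eps^2D}2\;>\;D
\]
indices.

The decoder first recovers $u=B_i(X)$ from $F_1(B_i(X),r)$. If $(i,u)$ is light, it applies to $F_2(X,r)$ the decoder for the uniform distribution on $S_{i,u}$. If $(i,u)$ is heavy, it returns an $x\in L$ with $B_i(x)=u$. The answer is $X$ unless one of the following events occurs.
\begin{enumerate}[nosep]
\item The decoder for $F_1$ fails. This has probability at most $\eps_1$ for each fixed $i$.
\item $(i,B_i(X))$ is light and the corresponding decoder for $F_2$ fails. This has probability at most $\eps_2$ for each fixed value of $(i,B_i(X))$.
\item $(i,B_i(X))$ is heavy and $u_i\ne B_i(X)$. This has probability at most $\eps_3$ for each fixed $i$.
\item $u_i=B_i(X)$ and $X\notin L$. For fixed $(X,r)$, this has probability at most $\eps$ over $i$.
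\item Some $x\in L\setminus\{X\}$ has $B_i(x)=B_i(X)$. For fixed $(X,r)$, this has probability at most $|L|\eps^2/2\le\eps$ over $i$.
\end{enumerate}
The lemma follows by the union bound.
\end{proof}

\subsection{An expander from two condensers and a disperser}

In the second lemma, $E$ is a condenser with a short output but far too many seeds. We obtain its seed from $F$, which only has to handle small sets.

\begin{lemma}\label{lem:cut}
Let $\ell\ge2$ be an integer and $\sigma>0$. Assume that
\begin{itemize}[label=--,nosep]
\item $F:\bits^n\times\mcR\to\mcZ$ is a $(2\ell,\frac18)$-condenser,
\item $W:\mcZ\times[J]\to\mctR$ gives every set of $2^{\ell-2}$ left nodes at least $\sigma|\mctR|$ neighbors,
\item $E:\bits^{<n}\times\mctR\to\mcY$ is a $(k,\frac\sigma8)$-condenser.
\end{itemize}
Then the graph
\[
 (x,(i,r,j))\;\longmapsto\;\big(z,\;j,\;E(x_1\cdots x_{i\ell},W(z,j))\big),\qquad\text{where } z=F(x,r),
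\]
with $0\le i<n/\ell$, $r\in\mcR$ and $j\in[J]$, has $\frac14$-expansion up to $2^k$.
\end{lemma}

\begin{proof}
Let $|S|\le2^k$. If $|S|\le2^{2\ell}$, then for some $r$ the first coordinate already takes at least $\frac78|S|$ values. So assume $|S|>2^{2\ell}$.

We split $S$ into groups. Among the strings whose length is a multiple of $\ell$ and less than $n$, choose a longest $p$ that is a prefix of at least $2^\ell$ remaining elements of $S$. These elements form the group $S_p$ and are removed. Repeat while such a $p$ exists. No prefix is chosen twice, and
\[
 2^\ell\le|S_p|\le2^{2\ell}.
\]
The upper bound is clear if $|p|+\ell\ge n$. Otherwise it holds because each of the $2^\ell$ extensions of $p$ by $\ell$ bits was a prefix of fewer than $2^\ell$ remaining elements. Since the empty prefix is allowed, fewer than $2^\ell$ elements are left over. Thus the groups cover at least $\frac34|S|$ elements.

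Let $P$ be the prefix of the group of a uniformly chosen covered element. It has at most $2^k$ values. Let $g$ be a decoder for $P$ and $E$, and put
\[
 \Bad(p)=\{w\in\mctR: g(E(p,w),w)\ne p\}.
\]
Call $p$ \emph{good} if $|\Bad(p)|<\sigma|\mctR|$. By Markov's inequality, $P$ is good with probability at least $\frac78$. Hence the good groups have total size $G\ge\frac78\cdot\frac34|S|$. By the assumption on $F$, we can fix an $r$ with
\[
 \sum_{p\text{ good}}|F(S_p,r)|\;\ge\;\tfrac78G .
\]

For a good $p$, fewer than $2^{\ell-2}\le|S_p|/4$ elements $z\in\mcZ$ have all their $W$-neighbors in $\Bad(p)$. Therefore at least $\frac58G\ge\frac14|S|$ pairs $(p,z)$ satisfy $z\in F(S_p,r)$ and $W(z,j)\notin\Bad(p)$ for some $j$. Each such pair yields the neighbor $(z,j,E(p,W(z,j)))$ of $S$. These neighbors are distinct, because each contains $z$ and $j$, and then $g$ recovers $p$.
\end{proof}

\section{Construction}

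Several components below use the Parvaresh--Vardy expander of Guruswami, Umans and Vadhan. In our terms, their theorem implies the following.

\begin{theorem}[{\cite[theorem 3.3]{guv}}]\label{th:pv}
For all positive integers $m,h,t$ and every power of two $Q$, there is a $(t\log h,\,mht/Q)$-condenser $H:\bits^m\times\FF_Q\to\FF_Q^{\,t}$ that is computable in time $\poly(m,t,\log h,\log Q)$.
\end{theorem}

For us it is important that the average \emph{number} of seeds on which decoding fails is at most $mht$, no matter how large $Q$ is.

\subsection{An explicit self-seeded hash}

We need to turn $X$ into a seed that avoids a given small set. This is done by folded Reed--Solomon codes. The next lemma is a special case of the list recovery argument of Guruswami and Rudra~\cite{gr}, and we include the proof for our parameters.

Let $q\ge16$ be a power of two, let $\gamma$ generate $\FF_q^*$, and let $m,s,D$ be positive integers with $m<q$ and $2sD<q$. View $x\in\bits^m$ as the coefficient vector of a polynomial $f_x\in\FF_q[Y]$. For $0\le r<D$ put
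\[
 G(x,r)=\big(f_x(\gamma^{2sr+j})\big)_{0\le j<2s}\;\in\;\FF_q^{2s}.
\]

\begin{lemma}\label{lem:folded}
Assume $\eps Ds\ge15m$. For every $\mathcal B\subseteq\FF_q^{2s}$ with $|\mathcal B|\le2^s$, fewer than $q^s$ strings $x$ satisfy $\Pr_r[G(x,r)\in\mathcal B]\ge\eps$.
\end{lemma}

\begin{proof}
Consider the at most $s2^s$ points $(w_j,\ldots,w_{j+s-1})$ with $w\in\mathcal B$ and $0\le j<s$. For a polynomial in $s$ variables, vanishing with multiplicity $s$ at all these points amounts to at most $s2^s\binom{2s-1}s<16^s$ homogeneous linear conditions. Hence they are satisfied by a nonzero polynomial $P$ over $\FF_q$ with degree at most $15$ in each variable.

Suppose $\Pr_r[G(x,r)\in\mathcal B]\ge\eps$ and write $f=f_x$. The polynomial
\[
 P\big(f(Y),f(\gamma Y),\ldots,f(\gamma^{s-1}Y)\big)
\]
has degree less than $15sm$. It vanishes with multiplicity $s$ at $\gamma^{2sr+j}$ whenever $G(x,r)\in\mathcal B$ and $0\le j<s$. There are at least $\eps Ds\ge15m$ such points, so it is the zero polynomial.

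The polynomial $Y^{q-1}-\gamma$ is irreducible over $\FF_q$ (see~\cite{gr}), and modulo this polynomial we have $f(\gamma Y)=f(Y^q)=f(Y)^q$. Thus, in the field $\FF_q[Y]/(Y^{q-1}-\gamma)$, the element $f$ is a root of $P(Z,Z^q,\ldots,Z^{q^{s-1}})$. Since $q\ge16$, this univariate polynomial is nonzero and has degree less than $q^s$. Since $m<q$, different strings $x$ give different roots.
\end{proof}

\begin{corollary}\label{cor:hash}
Let $0<\eps\le\frac12$ and $\lambda=\lceil\log(mk/\eps)\rceil$, and assume $32\lambda^2\le k'\le k\le m$. There is a $(k,k',3\eps)$-self-seeded hash with $\mcU=\mcX=\bits^m$ and output length $O(k\lambda)$, computable in time $\poly(m/\eps)$. Its number of seeds is a power of two and is $O(m\lambda/(\eps k'))$.
\end{corollary}

\begin{proof}
Let $q=2^{\lambda+7}$ and $s=2\lfloor k'/(4\log q)\rfloor$. Then $s\ge2\lambda$, $s=\Theta(k'/\lambda)$ and $q^s\le2^{k'/2}$. Let $D$ be the least power of two with $\eps Ds\ge15m$. We have $2sD\le60m/\eps<q$, so $G$ is defined. A generator $\gamma$ is found by exhaustive search.

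Take $H$ from theorem~\ref{th:pv} with $Q=q^{2s}$, $h=2^{s/2}$ and $t=\lceil2k/s\rceil\le k$, and identify $\FF_q^{2s}$ with $\FF_Q$. Define
\[
 A(u,x,r)=\big(z,H(u,z)\big),\qquad\text{where }z=G(x,r).
\]
The output has $(t+1)\cdot2s\log q=O(k\lambda)$ bits.

Let $(U,X)$ be as in the definition of a self-seeded hash. Since $h^t\ge2^k$, there is a decoder for $U$ and $H$. Let $\Bad(u)\subseteq\FF_Q$ be the set of seeds on which it fails for $u$. Then
\[
 \mathbb E\,|\Bad(U)|\;\le\;mht\;\le\;\eps2^\lambda2^{s/2}\;\le\;\eps2^s,
\]
so $|\Bad(U)|\le2^s$ except with probability $\eps$. Fix such a value $u$ and apply lemma~\ref{lem:folded} to $\Bad(u)$. Given $U=u$, the string $X$ is one of the exceptional strings of that lemma with probability at most $q^s2^{-k'}\le\eps$. For every other string, $z\in\Bad(u)$ has probability less than $\eps$.
\end{proof}

\subsection{A condenser with few seeds}

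We apply lemma~\ref{lem:shared} recursively. Each application multiplies the number of seeds by about $T$. One of its two subproblems has inputs that are $T$ times shorter, which pays for this factor. In the other, $k$ drops by a much larger factor $R$, and so this can happen only a few times.

\begin{proposition}\label{prop:condenser}
For all $1\le k\le n$ there is a $(k,\frac18)$-condenser on $\bits^n$, computable in time $\poly(n)$, that has at most $\Lambda n/k$ seeds and output length at most $\Lambda k$. Here $\Lambda=\Lambda(n)=2^{O(\log^{4/5}n)}$.
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Put
\[
 b=\lceil\log^{1/5}n\rceil,\quad T=2^{\lceil(\log n)/b^2\rceil},\quad R=T^b,\quad\eps=2^{-b^2-b-6},\quad D=2T/\eps^2 .
\]
Then $R^b=T^{b^2}\ge n$ and $R=2^{\Theta(\log^{4/5}n)}$. By increasing $k$ by a factor at most $R$, we may assume $k=R^\beta$ with $1\le\beta\le b$. Let $n_i=kT^i$, and pad the input to length $n_\alpha$ for the least possible $\alpha\ge0$. Then $\alpha\le b^2$ and $n_\alpha\le nR$.

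For $0\le i\le\alpha$ and $1\le j\le\beta$ we construct an $(R^j,\eps_{i,j})$-condenser $F_{i,j}$ on $n_i$-bit strings with exactly $D^{i+j}$ seeds. Let $\ell_{i,j}$ be its output length.

\begin{itemize}[leftmargin=*,label=--]
\item For $i=0$, output the input. The length is $k$ and the error is $0$.

\item For $i\ge1$ and $j=1$, use theorem~\ref{th:pv} with $h=2$, $t=R$ and the least power of two $Q\ge n_iR/\eps$. The error is at most $\eps$ and the output has $O(R\log n)$ bits. After resizing to $D^{i+1}\ge T^i$ seeds, the output has $O(kR^2\eps^{-1}\log n)$ bits.

\item For $i\ge1$ and $j\ge2$, apply lemma~\ref{lem:shared} with $F_1=F_{i-1,j}$ and $F_2=F_{i,j-1}$, which both have $D^{i+j-1}$ seeds.

To define $B_1,\ldots,B_D$, cut the input into $T$ pieces of $n_{i-1}$ bits, view them as the coefficients of a polynomial over the field of size $2^{n_{i-1}}\ge2^R\ge D$, and evaluate it at $D$ distinct points. Two different inputs agree on fewer than $T=\eps^2D/2$ points.

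For $A$, take the $(R^j,R^{j-1},3\eps)$-self-seeded hash of corollary~\ref{cor:hash} with $m=n_i$, padding its first argument with zeros. The corollary applies, because $\lambda=O(\log n)$ and $R^{j-1}\ge R$. The hash has $O(n_i\log n/(\eps R^{j-1}))$ seeds and $O(R^j\log n)$ output bits. After resizing to $D^{i+j-1}\ge T^i$ seeds, it has $O(kR\eps^{-1}\log^2n)$ output bits.
\end{itemize}

Thus there is a $\Lambda_0=2^{O(\log^{4/5}n)}$ such that $\ell_{i,j}\le\Lambda_0k$ in the first two cases, while in the third
\[
 \ell_{i,j}\le\ell_{i-1,j}+\ell_{i,j-1}+\Lambda_0k,\qquad
 \eps_{i,j}\le\eps_{i-1,j}+\eps_{i,j-1}+5\eps .
\]
By induction, $\ell_{i,j}\le(2^{i+j}-1)\Lambda_0k$ and $\eps_{i,j}\le(2^{i+j}-1)\,5\eps$.

We take $F_{\alpha,\beta}$. Since $\alpha+\beta\le b^2+b$, its error is less than $\frac18$ and its output length is as required. Its number of seeds is
\[
 D^{\alpha+\beta}=T^\alpha\cdot T^\beta\cdot(2/\eps^2)^{\alpha+\beta}\;\le\;T\lceil n/k\rceil\cdot R\cdot2^{O(b^4)},
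\]
which is also as required. An evaluation makes fewer than $2^{\alpha+\beta}\le n$ recursive calls, and each involves a polynomial amount of additional work.
\end{proof}

\subsection{Reducing the right size}

Proposition~\ref{prop:condenser} provides the function $F$ of lemma~\ref{lem:cut}. The functions $W$ and $E$ come from two further known results.

\begin{theorem}[{\cite[theorem 1.9]{zuc}}]\label{th:zuc}
There is a constant $a$ such that for all $p$, all $0<\delta\le\frac12$ and all integers $1\le e\le d\le\delta^ap$, there is a polynomial time computable $W:\bits^p\times[J]\to\bits^d$ with $J\le\delta^{-a}p/e$ in which every set of at least $2^{\delta p}$ left nodes has at least $2^{d-e}$ neighbors.\footnote{This is the disperser that covers a fraction $s=2^{-e}$ of its right side, in the version for subconstant $\delta$. We truncate its output to $d$ bits, which does not decrease the covered fraction. We only use $\delta=p^{-o(1)}$.}
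\end{theorem}

\begin{theorem}[{\cite[theorem 1.5]{guv}}]\label{th:ext}
For all $m\le n/2$ and $\eta>0$ there is a polynomial time computable function $\bits^n\times\bits^d\to\bits^m$ with $d=O(\log\frac n\eta)$ whose output is within statistical distance $\eta$ of uniform whenever its input is uniform on a set of size at least $2^{2m}$.
\end{theorem}

The next lemma follows by repeated extraction, as in~\cite{wz,bz23}. We give the proof because we need exponentially small errors.

\begin{lemma}\label{lem:tight}
For all $k\le n$ and $e\ge\log n$ there is a $(k,2^{-e})$-condenser on $\bits^n$ with $O(e\log n)$ seed bits and $k+O(e\log n)$ output bits, computable in time $\poly(n,e)$.
\end{lemma}

\begin{proof}
Let $\eta=2^{-e}/(4n)$, and let $d=O(e)$ be the seed length in theorem~\ref{th:ext}. Start with $k_0=k$. While $k_j>16(d+2)$, output the value of that extractor with $m_j=\lfloor k_j/4\rfloor$ and a fresh seed, and put $k_{j+1}=k_j-m_j+d+1$. Since $k_{j+1}\le\frac{13}{16}k_j$, there are $O(\log n)$ rounds, and at most $n$. Also $\sum_jm_j\le k+O(e\log n)$.

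Let $X$ be uniform on a set of size at most $2^k$. Given the seeds and outputs before round $j$, it is uniform on the set $S_j$ of consistent strings. We claim that if $|S_j|\le2^{k_j}$, then $|S_{j+1}|\le2^{k_{j+1}}$ except with probability $2\eta$. This is clear if $|S_j|<2^{2m_j}$. Otherwise, the outputs whose probability exceeds $2\cdot2^{-m_j}$ have total probability at most $2\eta$. Each other output is produced by at most $2^{1-m_j+d}|S_j|\le2^{k_{j+1}}$ pairs of a string and a seed. This proves the claim.

After the last round $k_j=O(e)$. Append the output of theorem~\ref{th:pv} on a fresh seed, with $t=1$, $h=2^{k_j}$ and the least power of two $Q\ge2^{e+1}nh$. This takes $O(e)$ more bits of seed and output. Now $X$ can be decoded with error at most $2n\eta+2^{-e-1}=2^{-e}$.
\end{proof}

Let $\tau(n)=2^{\lceil\log^{0.9}n\rceil}$. This function is $n^{o(1)}$ and eventually exceeds every fixed power of $\Lambda(n)\log n$.

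\begin{proposition}\label{prop:right}
There is an $n_0$ such that for all $n\ge n_0$, all $k$ and all $c\ge\tau(n)^2$, some explicit graph with left set $\bits^n$ has $1$-expansion up to $2^k$, right size at most $2^{k+c/2}$ and degree $n^{o(1)}(1+n/c)^2$.
\end{proposition}

\begin{proof}
Let $\ell=\lceil c/\tau(n)\rceil\ge\tau(n)$. If $n\le k$ or $n\le2\ell$, then $n\le k+c/2$, and we give each string its own neighbor. Otherwise we apply lemma~\ref{lem:cut} to the following functions. We take $\Lambda=\Lambda(n)$ to be an integer.
\begin{itemize}[leftmargin=*,label=--]
\item $F$ is the $(2\ell,\frac18)$-condenser of proposition~\ref{prop:condenser}, with its output padded to $p=2\ell\Lambda$ bits. It has at most $\Lambda n/\ell$ seeds.

\item $W$ is the disperser of theorem~\ref{th:zuc} with $\delta=1/(4\Lambda)$, $d=\lfloor\delta^ap\rfloor$ and $e=\lfloor d/\log^2n\rfloor$. For large $n$ we have $e\ge\log n$ and $\delta p=\ell/2\le\ell-2$. Hence the requirement of the lemma holds with $\sigma=2^{-e}$, and $J\le\Lambda^{O(1)}\log^2n$.

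\item $E$ is the $(k,2^{-e-3})$-condenser of lemma~\ref{lem:tight}, where a prefix is padded to $n$ bits by appending $10\cdots0$. For large $n$ it has at most $d$ seed bits, which we pad to exactly $d$, and at most $k+d$ output bits.
\end{itemize}
Replace each right node by $4$ copies. The result has $1$-expansion up to $2^k$. Its degree is at most
\[
 4\lceil n/\ell\rceil\cdot(\Lambda n/\ell)\cdot J\;\le\;n^{o(1)}(n/c)^2 .
\]
A right node is described by at most $p+\lceil\log J\rceil+k+d+2\le k+3p$ bits, and $3p=6\ell\Lambda\le c/2$ for large~$n$.
\end{proof}

\subsection{Strings of all lengths}

It remains to put the pieces together.

\begin{theorem*}[Theorem~\ref{th:main}, restated]
\mainstatement
\end{theorem*}

\begin{proof}
Let $k=\lceil\log K\rceil$ and $k'=\max(k,c+1)$. We compose two graphs with left set $\bits^*$.

The graph $G_1$ shortens strings. If $|x|\le k'$, the only neighbor of $x$ is $0x$. If $n=|x|>k'$, its neighbors are the strings
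\[
 1\,\bar n\,b\,F_n(x,r),
\]
where $\bar n$ is a prefix-free code of $n$ with $O(\log n)$ bits, $b$ is any bit, $F_n$ is the $(k',\frac18)$-condenser of proposition~\ref{prop:condenser}, and $r$ is any of its seeds. Strings of different lengths have no common neighbors, and $2\cdot\frac78\ge1$. Hence $G_1$ has $1$-expansion up to $K$.

The graph $G_2$ has the required right size. Call a length $m$ \emph{special} if $m\ge n_0$ and $\tau(m)^2\le c$. For each special length, use the graph of proposition~\ref{prop:right} with a right side of its own. For all other strings, use a single copy of the graph of theorem~\ref{th:bz}. As the right sides are disjoint, $G_2$ has $1$-expansion up to $K$.

Every special length is at most $2^{\log^2c}$. If one exists, then $c\ge\tau(n_0)^2$, so for large enough $n_0$ the special lengths use at most $2^{\log^2c}\,2^{k+c/2}\le(2^c-1)K$ right nodes in total. Thus $G_2$ has right size at most $(2^c+o(1))K$. A string of length $m$ has degree at most
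\[
 m^{o(1)}\Big(1+\frac m{c+1}\Big)^2
\]
in $G_2$. For special $m$ this is proposition~\ref{prop:right}. For other $m$ the degree is $\widetilde O(m^2)$, and either $m<n_0$ or $c<\tau(m)^2=m^{o(1)}$.

In the final graph, $x$ is joined to all $G_2$-neighbors of its $G_1$-neighbors. If $|S|\le K$, then $S$ has $|S|$ distinct neighbors in $G_1$, and these have at least $|S|$ neighbors in $G_2$. So the final graph has $1$-expansion up to $K$.

Finally, we bound the degree of a string of length $n$. If $n>k'$, it has $n^{1+o(1)}/k'$ neighbors in $G_1$, each of length at most $k'n^{o(1)}$. Its degree is therefore at most
\[
 n^{o(1)}\cdot\frac n{k'}\cdot\Big(\frac{k'}{c+1}\Big)^2\;=\;n^{o(1)}\cdot\frac n{c+1}\cdot\frac{k'}{c+1}.
\]
If $n\le k'$, its degree is at most $n^{o(1)}(1+\frac n{c+1})(1+\frac{k'}{c+1})$. Since $\frac{k'}{c+1}\le1+\frac{\log K}{c+1}$, both cases satisfy the stated bound.
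\end{proof}

\begin{thebibliography}{BMVZ18}

\bibitem[BMVZ18]{bmvz} B.~Bauwens, A.~Makhlin, N.~Vereshchagin and M.~Zimand. Short lists with short programs in short time. \emph{Computational Complexity} 27(1), 2018. arXiv:1301.1547.

\bibitem[BZ23]{bz23} B.~Bauwens and M.~Zimand. Universal almost optimal compression and Slepian--Wolf coding in probabilistic polynomial time. \emph{Journal of the ACM} 70(2), 2023.

\bibitem[BZ26]{bz} B.~Bauwens and M.~Zimand. Shorter lists with short programs via unbalanced $1$-expanders with almost optimal right size. arXiv preprint, September 2026.

\bibitem[CDG26]{cdg} G.~Cohen, D.~Doron and N.~Goldgraber. Algebraic-geometric Parvaresh--Vardy subspace designs and rank condensers. arXiv:2609.32834, 2026.

\bibitem[FFP88]{ffp} P.~Feldman, J.~Friedman and N.~Pippenger. Wide-sense nonblocking networks. \emph{SIAM Journal on Discrete Mathematics} 1(2), 1988.

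\bibitem[GR08]{gr} V.~Guruswami and A.~Rudra. Explicit codes achieving list decoding capacity: error-correction with optimal redundancy. \emph{IEEE Transactions on Information Theory} 54(1), 2008. arXiv:cs/0511072.

\bibitem[GUV09]{guv} V.~Guruswami, C.~Umans and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{Journal of the ACM} 56(4), 2009.

\bibitem[KT22]{kt} I.~Kalev and A.~Ta-Shma. Unbalanced expanders from multiplicity codes. In \emph{RANDOM}, 2022.

\bibitem[NT99]{nt} N.~Nisan and A.~Ta-Shma. Extracting randomness: a survey and new constructions. \emph{Journal of Computer and System Sciences} 58(1), 1999.

\bibitem[Raz05]{raz} R.~Raz. Extractors with weak random seeds. In \emph{STOC}, 2005.

\bibitem[Teu14]{teu} J.~Teutsch. Short lists for shortest descriptions in short time. \emph{Computational Complexity} 23(4), 2014. arXiv:1212.6104.

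\bibitem[TUZ07]{tuz} A.~Ta-Shma, C.~Umans and D.~Zuckerman. Lossless condensers, unbalanced expanders, and extractors. \emph{Combinatorica} 27(2), 2007.

\bibitem[WZ99]{wz} A.~Wigderson and D.~Zuckerman. Expanders that beat the eigenvalue bound: explicit construction and applications. \emph{Combinatorica} 19(1), 1999.

\bibitem[Zim14]{zim} M.~Zimand. Short lists with short programs in short time -- a short proof. In \emph{Computability in Europe}, 2014. arXiv:1302.1109.

\bibitem[Zuc07]{zuc} D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory of Computing} 3, 2007.

\end{thebibliography}

\end{document}
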